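\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rep}{\mathcal{R}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}

\begin{center}
{\bf {\LARGE Moduli of $G$-constellations and economic resolutions: Jung's irreducibility conjecture}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Let $\C^3/G$ be a terminal quotient singularity. K\k{e}dzierski and Jung recovered its economic resolution from one component of a moduli space of stable $G$-constellations, and Jung conjectured that this moduli space has no other component. We prove the conjecture, so that the economic resolution is a fine moduli space. More generally, we give a condition on the stability parameter under which the whole moduli scheme is a normal toric threefold with at worst ordinary double points.
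\end{abstract}

\section{Introduction}\label{1}

For a finite subgroup $G\subset GL_n(\C)$, a {\it $G$-constellation} is a $G$-equivariant coherent sheaf on $\C^n$ whose global sections form the regular representation. Each generic stability parameter $\theta$ gives a fine moduli scheme $\M_\theta$ of $\theta$-stable $G$-constellations \cite{Kin}, \cite{CI}. The free orbits lie on a single irreducible component $Y_\theta\subset\M_\theta$, the {\it coherent component}, which is birational to $\C^n/G$. This paper is concerned with the question of whether $Y_\theta$ is all of $\M_\theta$ when $\C^n/G$ is a terminal singularity of dimension three.

For $G\subset SL_3(\C)$ the scheme $\M_\theta$ is always a crepant resolution of $\C^3/G$, and in particular it is irreducible \cite{BKR}, \cite{CI}. The proof uses Serre duality together with the equivariant triviality of the canonical bundle of $\C^3$. For subgroups of $GL_3(\C)$ this argument is not available, and the conclusion can fail: Craw, Maclagan and Thomas found a cyclic subgroup whose $G$-Hilbert scheme is reducible \cite{CMT}.

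The three-dimensional terminal quotient singularities are the cyclic quotients of type $\frac1r(1,a,r-a)$ with $a$ prime to $r$ \cite{MS}, \cite{R}. Such a singularity has no crepant resolution. It has instead the {\it economic resolution} $Y$ of Danilov \cite{D}, all of whose discrepancies are less than one. K\k{e}dzierski \cite{Ke2} found an open cone $C(r,a)$ of parameters for which the normalization of $Y_\theta$ is $Y$. Jung \cite{J2} showed that $Y_\theta$ itself is isomorphic to $Y$ and that it is a connected component of $\M_\theta$. He conjectured that $\M_\theta$ is irreducible \cite[Conjecture 4.20]{J2}, and he proved this for $a=2$ \cite{J1}. The conjecture says that every $\theta$-stable $G$-constellation occurs in the family on $Y$, which is what is needed for $Y$ to represent the moduli functor.

Our main result settles the conjecture for all $r$ and $a$.

\begin{thm}\label{main}(=Theorem \ref{main'})
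Let $G\subset GL_3(\C)$ be of type $\frac1r(1,a,r-a)$ with $a$ prime to $r$, and let $\theta\in C(r,a)$ be generic. Then the scheme $\M_\theta$ is irreducible and is isomorphic to the economic resolution of $\C^3/G$.
\end{thm}

We deduce this from a statement about a larger set of parameters, which we call {\it monotone} (Definition \ref{monotone}). Besides $C(r,a)$, this set contains the chamber of the $G$-Hilbert scheme, whose coherent component was described in \cite{Ke1}, and every parameter with $\theta_0\le\theta_1\le\dots\le\theta_{r-1}$.

\begin{thm}\label{general}(=Theorem \ref{general'})
Let $G$ be as above and let $\theta$ be generic and monotone. Then the scheme $\M_\theta$ is a normal toric threefold, and its singular points are ordinary double points.
\end{thm}

Some hypothesis on $\theta$ is necessary. For other parameters $\M_\theta$ can have components of arbitrarily large dimension (Example \ref{reducible}).

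The proof starts from an arbitrary stable $G$-constellation and compares the kernel and the cokernel of the coordinate $x$ of weight one. For monotone $\theta$, stability forces the kernel to consist of consecutive vertices on a certain cycle of the McKay quiver. It also restricts which of the other arrows can vanish there. With these restrictions we can solve the equations of $\M_\theta$ one after another near any given point.

Section \ref{2} sets up the equations of $\M_\theta$, and Section \ref{3} recalls the economic resolution and the cone $C(r,a)$. Section \ref{4} contains the local analysis for monotone parameters. Both theorems are proved in Section \ref{5}. Section \ref{6} gives an application to terminal singularities of type $cA/r$.

\vspace{5mm}
\noindent\underline{Conventions \& Notations}\\
We work over $\C$. Varieties are reduced and irreducible, and points are closed. We write $\Z_r$ for $\Z/r\Z$. Throughout, $r>a>0$ are coprime integers and $b=r-a$. An {\it ordinary double point} is the singularity at the origin of $\{yz=y'z'\}\subset\C^4$.

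\section{Moduli spaces of $G$-constellations for terminal $G$}\label{2}

In this section we describe $\M_\theta$ by means of the McKay quiver. Let $G$ be the cyclic group of order $r$ acting on $\C^3$ so that the coordinates $x,y,z$ have weights $1,a,b$. The characters of $G$ are identified with $\Z_r$.

A $G$-constellation is then a $\Z_r$-graded $\C[x,y,z]$-module $F=\bigoplus_{i}F_i$ with $\dim F_i=1$ for all $i$. After choosing a basis of each $F_i$, multiplication by $x,y,z$ is given by $3r$ scalars, attached to the arrows
$$x_i:\ i\to i+1,\qquad y_i:\ i\to i+a,\qquad z_i:\ i+a\to i\qquad(i\in\Z_r)$$
of the McKay quiver. Note that $z_i$ is indexed by its head, so that $y_i$ and $z_i$ join the same two vertices. The operator $x$ commutes with $y$ and $z$ if and only if
\begin{equation}\label{square}
x_i\,y_{i+1}=x_{i+a}\,y_i,\qquad x_i\,z_i=x_{i+a}\,z_{i+1}
\end{equation}
for all $i$. We refer to this pair of equations as the {\it square} $i$. The operators $y$ and $z$ commute if and only if $y_iz_i=y_{i+a}z_{i+a}$ for all $i$. As $a$ generates $\Z_r$, this amounts to
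\begin{equation}\label{product}
y_0z_0=y_1z_1=\dots=y_{r-1}z_{r-1}.
\end{equation}
Let $\Rep\subset\C^{3r}$ be the closed subscheme defined by (\ref{square}) and (\ref{product}), and let $t$ be the function (\ref{product}) on $\Rep$. Change of bases gives an action of the torus $T=(\C^*)^r/\C^*$ on $\Rep$.

Graded submodules of $F$ correspond to subsets $N\subset\Z_r$ such that every arrow leaving $N$ vanishes at $F$. We call such a subset {\it closed}. Put
$$\Theta=\Big\{\theta=(\theta_i)_{i\in\Z_r}\in\Q^r\ \Big|\ \sum_i\theta_i=0\Big\},\qquad \theta(N)=\sum_{i\in N}\theta_i .$$

\begin{dfn}(cf. \cite{Kin})
A $G$-constellation is {\bf $\theta$-stable} (resp. {\bf $\theta$-semistable}) if $\theta(N)>0$ (resp. $\theta(N)\ge0$) for every closed subset $N\ne\emptyset,\Z_r$. The parameter $\theta$ is {\bf generic} if the two notions agree.
\end{dfn}

The $\theta$-stable points form an open subscheme $\Rep^\theta\subset\Rep$. For generic $\theta$ the fine moduli scheme is $\M_\theta=\Rep^\theta/T$, and the quotient map is a principal $T$-bundle \cite{Kin}, \cite{CI}.

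The {\it support graph} of $F$ is the undirected graph on $\Z_r$ formed by the arrows which do not vanish at $F$. If $F$ is stable, then this graph is connected, since a subset and its complement cannot both have positive $\theta$.

\section{Economic resolutions of terminal quotient singularities}\label{3}

This section collects the known results that we need. They are not used in the proof of Theorem \ref{general}.

\subsection{The economic resolution}\label{3.1}

The quotient $\C^3/G$ is the toric variety of the positive octant with respect to the lattice $\Z^3+\Z\cdot\frac1r(1,a,b)$. Subdividing the octant at $\frac1r(1,a,b)$ produces a smooth cone and two cones of types $\frac1a(1,-r,r)$ and $\frac1b(1,a,-a)$. These are again terminal or smooth, so the process can be repeated until all cones are smooth. The result is the {\it economic resolution} $Y\to\C^3/G$ \cite{D}, \cite{R}. It is projective and is an isomorphism away from the origin. Its exceptional divisors $E_1,\dots,E_{r-1}$ correspond to the vectors
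\begin{equation}\label{rays}
v_k=\tfrac1r\big(k,\overline{ka},\overline{kb}\big)\qquad(1\le k\le r-1),
\end{equation}
where the bar denotes the remainder modulo $r$.

\subsection{K\k{e}dzierski's cone in $\Theta$}\label{3.2}

Every $\theta\in\Theta$ can be written as
\begin{equation}\label{potential}
\theta_i=w_{i-a}-w_i
\end{equation}
for some $w=(w_i)\in\Q^r$, unique up to an additive constant. We call $w$ a {\it potential} of $\theta$. The total orders on the entries of $w$ divide $\Theta$ into Weyl chambers of type $A_{r-1}$.

We single out one total order $\succ_{r,a}$ on $\Z_r$ by recursion. In this notation the second index is read modulo the first, and on $\Z_1$ there is nothing to define. Put
$$H=\{0,\dots,b-1\},\qquad L=\{b,\dots,r-1\}.$$
We identify $H$ with $\Z_b$ by reduction modulo $b$, and $L$ with $\Z_a$ by reduction modulo $a$.

\begin{dfn}\label{cone}
The order $\succ_{r,a}$ places every element of $H$ above every element of $L$. It restricts to $\succ_{b,a}$ on $H$ and to $\succ_{a,-r}$ on $L$. We denote by $C(r,a)$ the set of $\theta\in\Theta$ whose potential satisfies $w_e>w_f$ whenever $e\succ_{r,a}f$.
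\end{dfn}

For instance, the order is $0\succ2\succ1\succ4\succ3$ for $(r,a)=(5,2)$, and it is $0\succ3\succ2\succ1\succ6\succ5\succ4$ for $(r,a)=(7,3)$.

\begin{thm}\label{KJ}(\cite{Ke2}, see also \cite[Theorem 4.19 and \S5]{J2})
If $\theta\in C(r,a)$ is generic, then the normalization of the coherent component $Y_\theta$ is isomorphic to $Y$ over $\C^3/G$.
\end{thm}

\begin{rem}
The parameters in Jung's conjecture are identified with this Weyl chamber in \cite[\S5]{J2}. To compare conventions, note that the sums of the $\theta_i$ $(0\le i<r)$ over the residue classes modulo $b$ form a parameter for $\frac1b(1,a,-a)$. By telescoping (\ref{potential}), its potential is $w|_H$. Likewise the sums modulo $a$ form a parameter for $\frac1a(1,-r,r)$ with potential $w|_L$. Jung chooses these two parameters by induction and then adds a large multiple of the parameter whose potential is $1$ on $H$ and $0$ on $L$. This is the recursion of Definition \ref{cone}.
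\qed
\end{rem}

\section{Stable $G$-constellations for monotone parameters}\label{4}

\subsection{The kernel of $x$}\label{4.1}

For distinct $e,f\in\Z_r$ we define the {\it string}
$$I(e,f)=\{e+a,\ e+2a,\ \dots,\ f\},$$
where the list stops at the first occurrence of $f$. It is a nonempty proper subset of $\Z_r$, and (\ref{potential}) gives
\begin{equation}\label{string}
\theta(I(e,f))=w_e-w_f .
\end{equation}
Its translate $I(e,f)+1$ is the string $I(e+1,f+1)$.

\begin{dfn}\label{monotone}
A parameter $\theta\in\Theta$ is {\bf monotone} if there is no string $I$ such that $-1\notin I$ and $\theta(I)>0>\theta(I+1)$.
\end{dfn}

\begin{ex}
If $\theta_0\le\dots\le\theta_{r-1}$, then $\theta(I)\le\theta(I+1)$ whenever $-1\notin I$, so $\theta$ is monotone. The parameters with $\theta_i>0$ for all $i\ne0$, which define the $G$-Hilbert scheme, are monotone because $0\notin I+1$ for such $I$.
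\qed
\end{ex}

For the rest of this section $\theta$ is monotone and $F$ is a point of $\Rep^\theta$. The kernel of $x$ on $F$ corresponds to the set
$$K=\{i\in\Z_r\mid x_i=0\text{ at }F\}.$$
We say that the square $i$ is
\begin{itemize}
\item {\it falling} if $z_i=y_{i+1}=0$ at $F$,
\item {\it rising} if $y_i=z_{i+1}=0$ at $F$.
\end{itemize}
Thus a square is falling when both coefficients of $x_i$ in (\ref{square}) vanish, and rising when both coefficients of $x_{i+a}$ vanish. A square may be both or neither.

\begin{lem}\label{key}
Let $e$ be a falling square and let $f\ne e$ be a rising square. If $I(e,f)\subset K$, then $-1\in I(e,f)$.
\end{lem}

{\em Proof.} Put $I=I(e,f)$. The only arrows which can leave $I$ are $z_e$, $y_f$ and the $x_i$ with $i\in I$. They all vanish, so $I$ is closed and $\theta(I)>0$. The only arrows which can enter $I+1$ are $y_{e+1}$, $z_{f+1}$ and the $x_i$ with $i\in I$. These vanish as well, so the complement of $I+1$ is closed and $\theta(I+1)<0$. Since $\theta$ is monotone, $I$ contains $-1$.
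\qed

\begin{lem}\label{kernel}
Suppose that $K\ne\emptyset,\Z_r$. Then $K$ is a string containing $-1$. Write
$$K=\{e_1,\dots,e_h\},\qquad e_j=e_0+ja,\qquad e_p=-1,$$
with $1\le p\le h<r$. Then the following hold:\\
(1) $e_0$ is falling and $e_h$ is rising.\\
(2) $e_j$ is not rising for $1\le j<p$.\\
(3) $e_j$ is not falling for $p\le j<h$.
\end{lem}

{\em Proof.} The set $K$ is the disjoint union of the maximal strings contained in it. Let $I(e,f)$ be one of these. At $F$ we have $x_e\ne0$ and $x_{e+a}=0$, so (\ref{square}) shows that $e$ is falling. Similarly $x_f=0$ and $x_{f+a}\ne0$, so $f$ is rising. By Lemma \ref{key} every maximal string in $K$ contains $-1$. Hence there is only one, and (1) holds.

For $1\le j<p$ the string $I(e_0,e_j)=\{e_1,\dots,e_j\}$ lies in $K$ and misses $-1$. For $p\le j<h$ the same is true of $I(e_j,e_h)=\{e_{j+1},\dots,e_h\}$. So (2) and (3) follow from (1) and Lemma \ref{key}.
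\qed

\subsection{Local charts of $\Rep^\theta$}\label{4.2}

We now solve the equations of $\Rep$ near $F$. One square will always be left over, and the next lemma shows that it imposes no condition.

\begin{lem}\label{last}
Let $W$ be a variety and let $x_i,y_i,z_i$ $(i\in\Z_r)$ be regular functions on $W$, none identically zero, which satisfy (\ref{product}). Suppose that, for every $i$ with at most one exception, at least one of the two equations (\ref{square}) holds. Then these functions define a morphism $W\to\Rep$.
\end{lem}

{\em Proof.} In the function field of $W$ we have $y_{i+1}/y_i=z_i/z_{i+1}$ by (\ref{product}). So each of the two equations of the square $i$ is equivalent to $c_i=1$, where $c_i=x_iy_{i+1}/(x_{i+a}y_i)$. The product of all the $c_i$ is $1$. If all but one of them equal $1$, then so does the remaining one.
\qed

\vspace{3mm}

Let $U_F\subset\Rep$ be the open subscheme obtained by inverting all the coordinates which do not vanish at $F$. It is $T$-invariant. A subset which is closed for a point of $U_F$ is also closed for $F$, and therefore $U_F\subset\Rep^\theta$.

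\begin{prop}\label{chart}
The scheme $U_F$ is a variety on which none of the $3r$ coordinates vanishes identically. Either $U_F$ is smooth, or it is $T$-equivariantly isomorphic to $T\times\{yz=y'z'\}$, with $T$ acting on the first factor only.
\end{prop}

{\em Proof.} We use the same procedure in each of the cases below. We select some functions on $U_F$, called {\it parameters}, and invert those which do not vanish at $F$. In one case we impose a relation $yz=y'z'$ on four of them, and otherwise they are independent. This defines a variety $W$ and a morphism $\pi:U_F\to W$.

We then use the equations of $\Rep$ to express every coordinate as a Laurent monomial in the parameters, dividing only by coordinates which are nonzero at $F$. A monomial obtained in this way which is nonzero at $F$ involves only inverted parameters. Hence all the expressions are regular on $W$, and those of the coordinates nonzero at $F$ are invertible. The expressions will satisfy (\ref{product}) and at least one equation from every square but one. By Lemma \ref{last} they define a morphism $W\to U_F$. It is inverse to $\pi$, because the expressions are identities on the scheme $U_F$ and return the parameters unchanged. Thus $U_F\cong W$, and every coordinate is a nonzero function. It remains to specify the parameters and the order of elimination.

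We shall use the following three rules, which are immediate from (\ref{square}).
\begin{itemize}
\item[(A)] If $i,i+a\notin K$, then the square $i$ reads
$$y_{i+1}=\frac{x_{i+a}}{x_i}\,y_i,\qquad z_{i+1}=\frac{x_i}{x_{i+a}}\,z_i .$$
So either of the pairs $(y_i,z_i)$ and $(y_{i+1},z_{i+1})$ determines the other. The two pairs have the same product and the same vanishing entries.
\item[(B)] If the square $i$ is not rising, then one of its equations expresses $x_{i+a}$ as $x_i\,y_{i+1}/y_i$ or as $x_i\,z_i/z_{i+1}$.
\item[(C)] If the square $i$ is not falling, then one of its equations expresses $x_i$ as $x_{i+a}\,y_i/y_{i+1}$ or as $x_{i+a}\,z_{i+1}/z_i$.
\end{itemize}
We call an index $i$ {\it null} if $y_i=z_i=0$ at $F$. We call the square $i$ {\it degenerate} if it is both falling and rising, that is, if both $i$ and $i+1$ are null.

\vspace{2mm}
\noindent{\it Case 1: $K=\emptyset$.} The parameters are all the $x_i$ together with $y_0$ and $z_0$. Rule (A) for the squares $0,\dots,r-2$ gives the other coordinates. The square $r-1$ is left over, and $W$ is smooth.

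\vspace{2mm}
\noindent{\it Case 2: $K=\Z_r$.} The pairs $(y_i,z_i)$ are the edges of a cycle of length $r$. Since the support graph is connected, at most one index is null. For each non-null $i$ we take as a parameter one of $y_i,z_i$ which is nonzero at $F$, and we express the other as $t$ divided by it. If no index is null, we take $t$ as a parameter. If $i$ is null, we take $y_i$ and $z_i$ as parameters and put $t=y_iz_i$.

Put $e_j=-1+ja$ for $1\le j\le r$. Let $q$ be the least $j\in\{1,\dots,r-1\}$ such that $e_j$ is falling, and let $q=r$ if there is no such $j$. We claim that $e_j$ is not rising for $q\le j\le r-1$. For $j=q$ this holds because no square is degenerate. For $j>q$ it follows from Lemma \ref{key}, since $I(e_q,e_j)$ misses $e_r=-1$.

We take $x_{e_q}$ as the last parameter. Rule (C) for the squares $e_{q-1},\dots,e_1$ gives $x_{e_{q-1}},\dots,x_{e_1}$. Rule (B) for the squares $e_q,\dots,e_{r-1}$ gives $x_{e_{q+1}},\dots,x_{e_r}$. The square $e_r$ is left over, and $W$ is smooth.

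\vspace{2mm}
\noindent{\it Case 3: $K\ne\emptyset,\Z_r$.} We use the notation of Lemma \ref{kernel} and put $e=e_0$ and $f=e_h$. Rule (A) applies to every square other than $e_0,\dots,e_h$. Cut the cycle $0,1,\dots,r-1$ between $i$ and $i+1$ for each $i\in\{e_0,\dots,e_h\}$. It falls into $h+1\ge2$ intervals, which we call {\it blocks}. By (A), the pairs $(y_i,z_i)$ with $i$ in a given block are determined by any one of them and by the $x_k$ with $k\notin K$. As $e$ is falling, $t$ vanishes at $F$. So either all indices in a block are null, in which case we call the block null, or exactly one of $y_i,z_i$ is nonzero at $F$ throughout the block.

We claim that at most two blocks are null. The arrows $x_k$ with $k\notin K$ divide $\Z_r$ into $h$ paths, some of which may be single vertices. If $i$ and $i+1$ are consecutive in a block, then they lie on the same path, and so do $i+a$ and $i+a+1$. Hence all arrows $y_i,z_i$ of a block join the same pair of paths. After contracting the paths, the support graph therefore becomes a connected graph on $h$ vertices with one edge for each non-null block. So at least $h-1$ blocks are non-null, which proves the claim.

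We take as parameters the $x_k$ with $k\notin K$ and, from each non-null block, one coordinate $y_i$ or $z_i$ which is nonzero at $F$. Together with $t$ they determine all the $y_i$ and $z_i$ in the non-null blocks. The remaining parameters depend on the squares $e$ and $f$.

\vspace{2mm}
(3a) {\it Neither $e$ nor $f$ is degenerate.} If no block is null, we add the parameter $t$. If one block is null, we add one pair $(y,z)$ from it and put $t=yz$. If two blocks are null, we add one pair $(y,z)$ and one pair $(y',z')$ from them, impose $yz=y'z'$, and put $t=yz$.

By Lemma \ref{kernel}, the squares $e_0,\dots,e_{p-1}$ are not rising and the squares $e_p,\dots,e_h$ are not falling. Starting from $x_e$, rule (B) for $e_0,\dots,e_{p-1}$ gives $x_{e_1},\dots,x_{e_p}$. Starting from $x_{f+a}$, rule (C) for $e_h,\dots,e_{p+1}$ gives $x_{e_h},\dots,x_{e_{p+1}}$. The square $e_p$ is left over.

The variety $W$ is smooth unless two blocks are null. In that case the $(r-h)+(h-1)=r-1$ inverted parameters are the arrows of a spanning tree of the McKay quiver. The torus $T$ acts simply transitively on their values, and thus $U_F\cong T\times\{yz=y'z'\}$.

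\vspace{2mm}
(3b) {\it The square $e$ is degenerate.} The blocks containing $e$ and $e+1$ are distinct, so they are the two null blocks. We add the parameters $y_e$, $z_{e+1}$ and $x_{e+a}=x_{e_1}$. The square $e$ gives
$$y_{e+1}=\frac{x_{e+a}\,y_e}{x_e},\qquad z_e=\frac{x_{e+a}\,z_{e+1}}{x_e}.$$
These expressions satisfy $y_ez_e=y_{e+1}z_{e+1}$, and we let $t$ be this monomial.

If $h=1$, then all coordinates are now determined and the square $e_1$ is left over. If $h\ge2$, then two different cuts are adjacent to at least three blocks, so $f$ is not degenerate. We apply (B) to $e_1,\dots,e_{p-1}$ and (C) to $e_h,\dots,e_{p+1}$, and the square $e_p$ is left over. In both situations $W$ is smooth.

\vspace{2mm}
(3c) {\it The square $f$ is degenerate and $e$ is not.} The null blocks are those containing $f$ and $f+1$. We add the parameters $y_{f+1}$, $z_f$ and $x_f$. The square $f$ gives
$$y_f=\frac{x_f\,y_{f+1}}{x_{f+a}},\qquad z_{f+1}=\frac{x_f\,z_f}{x_{f+a}},$$
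and we put $t=y_fz_f=y_{f+1}z_{f+1}$. Rule (C) for $e_{h-1},\dots,e_p$ gives $x_{e_{h-1}},\dots,x_{e_p}$. Rule (B) for $e_0,\dots,e_{p-2}$ gives $x_{e_1},\dots,x_{e_{p-1}}$. The square $e_{p-1}$ is left over, and $W$ is smooth.
\qed

\section{Proof of the main results}\label{5}

We first put the local charts together.

\begin{thm}\label{general'}
If $\theta$ is generic and monotone, then the scheme $\M_\theta$ is a normal toric threefold, and its singular points are ordinary double points. In particular $\M_\theta=Y_\theta$.
\end{thm}

{\em Proof.} Let $F_1\in\Rep$ be the point all of whose coordinates are $1$. It is stable, as it has no nonempty proper closed subset. The open set $U_{F_1}$ is the locus where no coordinate vanishes. By Case 1 above it is a torus of dimension $r+2$.

By Proposition \ref{chart}, the scheme $\Rep^\theta$ is covered by the normal varieties $U_F$, and each of them meets $U_{F_1}$. Hence $U_{F_1}$ is dense in $\Rep^\theta$, which is therefore a normal variety. So $\M_\theta$ is a normal variety of dimension $(r+2)-(r-1)=3$. Each of the open sets $U_F/T$ is smooth or isomorphic to $\{yz=y'z'\}$.

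The torus $(\C^*)^3$ acts on $\M_\theta$ by rescaling $x,y,z$. Any point of $U_{F_1}$ can be moved by $T$ to a point where all the $x_i$ are equal. By (\ref{square}), the $y_i$ are then all equal and so are the $z_i$. Thus $U_{F_1}/T$ is a dense orbit, and $\M_\theta$ is toric.
\qed

\vspace{3mm}

To apply this to Jung's conjecture we need one combinatorial fact.

\begin{lem}\label{chamber}
Every $\theta\in C(r,a)$ is monotone.
\end{lem}

{\em Proof.} For $e\in\Z_r$ define $\nu(e)=\nu_{r,a}(e)\in\{0,\dots,r-1\}$ by $e=-1+\nu(e)a$. A string $I(e,f)$ misses $-1$ exactly when $\nu(e)<\nu(f)$. In view of (\ref{string}), it suffices to prove that the order $\succ\,=\,\succ_{r,a}$ satisfies
\begin{equation}\label{order}
\nu(e)<\nu(f)\ \text{ and }\ e\succ f\quad\Longrightarrow\quad e+1\succ f+1 .
\end{equation}
We use induction on $r$, the statement being empty for $\Z_1$.

Let $e,f$ satisfy the hypothesis of (\ref{order}). Since $\nu(r-1)=0$ and $\nu(b-1)=r-1$, we have $f\ne r-1$ and $e\ne b-1$. Hence $e\in H$ implies $e+1\in H$, and $f\in L$ implies $f+1\in L$. As $e\succ f$, we cannot have both $e\in L$ and $f\in H$. It follows that $e+1\in H$ and $f+1\in L$ in each of the three situations
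$$e\in H\text{ and }f\in L,\qquad\quad e=r-1,\qquad\quad f=b-1,$$
and (\ref{order}) holds there. We are left with the cases $e,f\in H\setminus\{b-1\}$ and $e,f\in L\setminus\{r-1\}$. In these cases adding $1$ is compatible with the identifications $H=\Z_b$ and $L=\Z_a$. So the induction hypothesis applies once we know that $\nu$ orders $H\setminus\{b-1\}$ as $\nu_{b,a}$ does, and orders $L\setminus\{r-1\}$ as $\nu_{a,-r}$ does.

On the representatives $0,\dots,r-1$, the rotation $i\mapsto i+a$ adds $a$ to elements of $H$ and subtracts $b$ from elements of $L$. Its first return map to $H=\Z_b$ is therefore addition of $a$. Its first return map to $L=\Z_a$ is addition of $-b\equiv-r$. Listing $H$ or $L$ by increasing $\nu$ means following the corresponding first return map.

The list of $H$ ends with $b-1$, which is $-1\in\Z_b$. So $\nu_{b,a}$ takes the values $1,2,\dots,b-1$, in this order, on the elements before it. The list of $L$ begins with $r-1$, whose image under the return map is $-1\in\Z_a$. So $\nu_{a,-r}$ takes the values $0,1,\dots,a-2$, in this order, on the elements after it. This completes the induction.
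\qed

\begin{thm}\label{main'}
If $\theta\in C(r,a)$ is generic, then the scheme $\M_\theta$ is irreducible and is isomorphic over $\C^3/G$ to the economic resolution $Y$.
\end{thm}

{\em Proof.} By Lemma \ref{chamber} and Theorem \ref{general'}, the scheme $\M_\theta$ is a normal variety. It therefore coincides with the normalization of $Y_\theta$, which is $Y$ by Theorem \ref{KJ}.
\qed

\vspace{3mm}

\begin{ex}\label{reducible}(Reducible moduli spaces for terminal $G$)

Let $r=2m$ with $m\ge2$, and let $a=1$. Choose a generic $\theta$ whose potential satisfies $w_e>w_f$ for all even $e$ and all odd $f$. Consider the points with
$$y_i\ne0,\ z_i=0\quad(i\text{ even}),\qquad z_i\ne0,\ x_i=y_i=0\quad(i\text{ odd}),$$
where $x_i$ is arbitrary for even $i$. Every monomial in (\ref{square}) and (\ref{product}) vanishes at such a point, so the point lies in $\Rep$. A maximal string $I(e,f)$ in a proper closed subset has $z_e=y_f=0$. Then $e$ is even and $f$ is odd, so these points are stable by (\ref{string}).

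They form a locus of dimension $(r+m)-(r-1)=m+1\ge3$ in $\M_\theta$, on which $x_1=0$. On the threefold $Y_\theta$ the locus $x_1=0$ has dimension at most two. Hence $\M_\theta$ has a second component, of dimension at least $m+1$.
\qed
\end{ex}

\section{Terminal singularities of type $cA/r$}\label{6}

Since Theorem \ref{main'} describes the whole moduli functor, it can be applied to $G$-constellations on singular varieties. Let $g\in\C[s,u]$ be a polynomial such that $g(0,0)=0$ and $g(0,u)$ is not identically zero. Put
$$V=\{yz=g(x^r,u)\}\subset\C^4,$$
and let $G$ act on $x,y,z,u$ with weights $1,a,b,0$. The hypersurface $V$ is normal, because its singular locus lies in the curve $y=z=g(x^r,u)=0$. Every terminal threefold singularity of type $cA/r$ is analytically of the form $(V/G,0)$ \cite{Mo}, \cite{R}.

\begin{prop}\label{cA}
Let $\theta\in C(r,a)$ be generic. Then the fine moduli scheme $\M_\theta(V)$ of $\theta$-stable $G$-constellations on $V$ is a normal variety with only hypersurface singularities. It is projective and birational over $V/G$.
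\end{prop}

{\em Proof.} As $u$ has weight zero, it acts on the $i$-th graded piece of a family of $G$-constellations by a function $u_i$ on the base, and it has no effect on stability. The support graphs of stable $G$-constellations are connected, and $u$ commutes with all arrows. So the $u_i$ are all equal. By Theorem \ref{main'} we obtain
$$\M_\theta(V)=\{t=g(s,u)\}\subset Y\times\C,$$
where $t=yz$ and $s=x^r$ are regarded as functions on $Y$. The same equation defines $V/G$ in $(\C^3/G)\times\C$. Thus $\M_\theta(V)\to V/G$ is projective. It is an isomorphism outside the finitely many surfaces $E_k\times\{c\}$ with $g(0,c)=0$.

Being a hypersurface in a smooth fourfold, $\M_\theta(V)$ is Cohen--Macaulay of pure dimension three. Hence it is a variety birational to $V/G$. By Serre's criterion it remains to show that it is smooth at a general point of each $E_k\times\{c\}$.

By (\ref{rays}), the functions $t$ and $s$ vanish along $E_k$ to orders $1$ and $k$ respectively. Moreover $t/s=yz/x^r$ is not constant on $E_1$, since it is a nontrivial character of the dense torus of $E_1$. As $g(s,c)$ is divisible by $s$, the function $t-g(s,c)$ vanishes to order exactly one along every $E_k$. Its differential is therefore nonzero at a general point of $E_k$, as required.
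\qed

\end{document}
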